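# Approximation schemes for appointment sequencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A doctor sees patients with independent random service times. The order of the patients and their arrival times must be chosen to minimize a weighted sum of expected waiting and idle times. The known guarantees for this problem are constant factors, proved for the smallest-variance-first rule and special families of distributions. We show that the optimum can be approximated arbitrarily well. If the standardized service times have bounded moments, the problem has an efficient polynomial-time approximation scheme. The distributions need not be comparable, and their variances may differ arbitrarily. On the same class the problem is strongly NP-hard, so a fully polynomial scheme is impossible unless P = NP. For service times that are comparable in the dilation order, we give a quasi-polynomial-time approximation scheme that needs no moment condition.

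**Subject classification.** Appointment sequencing; stochastic scheduling; approximation schemes; computational complexity.

## 1. Introduction

An appointment system has to balance two losses. Short slots make patients wait, and long slots leave the doctor idle. In the standard model, which goes back to Weiss [17], one doctor serves punctual patients with independent service times, and the cost is a weighted sum of expected waiting and idle times. One must choose the order of the patients (*sequencing*) and the lengths of their slots (*scheduling*).

For a given order, the scheduling problem is convex and well understood [3]. Much less is known about sequencing, and the review [1] lists optimal or near-optimal sequencing among the main challenges of the area. The usual heuristic is the smallest-variance-first (SVF) rule. It need not be optimal [10], and no other rule that sorts patients by an index is always optimal either [7].

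De Kemp, Mandjes and Olver [8] began the study of worst-case guarantees. For the combined problem, they proved that SVF with suitable slots is within a constant factor of optimal if the service times form a location-scale family, or are lognormal with ordered parameters. The factor depends on the distributions and the cost weights. For equal weights and common families it lies between about 2.3 and 2.9. They asked for a factor free of these dependencies, or one that holds for all service times comparable in the dilation order. They also showed that SVF is not asymptotically optimal for the combined problem.

This leaves open whether near-optimal solutions can be found efficiently at all. We show that they can.

### 1.1. Main contributions

All results concern the combined sequencing and scheduling problem, with an arbitrary fixed weight $\omega\in(0,1)$ on idle time.

Section 3 gives an efficient polynomial-time approximation scheme for light-tailed service times. This class includes all log-concave distributions, all lognormal distributions with bounded coefficient of variation, and instances that contain patients of both kinds. The main step is a decomposition: up to a factor $1+\varepsilon$, an optimal solution can be rebuilt from blocks of boundedly many patients, each optimized on its own.

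Section 4 drops the tail condition. It gives a $(1+\varepsilon)$-approximation in quasi-polynomial time for every instance that satisfies the dilation ordering assumption of [8]. This answers the question above with factor $1+\varepsilon$, although not in polynomial time.

Section 5 shows that the problem is strongly NP-hard for light-tailed service times, even when all patients have the same mean and variance. Together with Section 3, this determines the approximability of the light-tailed problem.

| Theorem | Service times | Result |
|---|---|---|
| 3.2 | light tails | factor $1+\varepsilon$ in time $f(\varepsilon)\cdot\mathrm{poly}$ |
| 4.1 | dilation ordered | factor $1+\varepsilon$ in quasi-polynomial time |
| 5.1 | light tails, equal means and variances | strongly NP-hard |

### 1.2. Further related work

NP-hardness was known for variants of the problem [10, 13]. To our knowledge, neither hardness nor an approximation scheme was known for independent service times, common cost rates and freely chosen slots. Zhou et al. [18] prove asymptotic optimality of constant slot lengths, which concerns scheduling rather than sequencing.

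Robust models are better understood. SVF is optimal under mild conditions when the joint distribution is the worst one with given marginal moments [12]. When service times are chosen adversarially from intervals, there is an efficient approximation scheme [14], and the problem is strongly NP-hard with patient-dependent idle costs [16]. These results do not apply to expected cost under independence.

We use several known ideas. The comparison of waiting times by convexity follows [8], and Lemma 3.3 adapts Kingman's second-moment argument [9]. Discarding a light set of scales is the shifting technique [6]. Rounding followed by integer programming in fixed dimension is standard in machine scheduling [2]. Section 4 uses the threshold argument behind the prophet inequality [15], and stores monotone functions approximately as in [5].

## 2. Model and preliminaries

### 2.1. Performance metrics

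There are $n+1$ patients with independent service times $B_j$, of mean $\mu_j$ and variance $\sigma_j^2$. Put $X_j=B_j-\mu_j$. A sequence $\tau$ assigns patient $\tau(k)$ to slot $k$. This slot has length $\mu_{\tau(k)}+d_k$, and we call $d_k$ its *slack*.

Let $W_k$ be the waiting time of the patient in slot $k+1$, and $I_k$ the idle time just before that patient is served. With $W_0=0$,

$$W_k=(W_{k-1}+X_{\tau(k)}-d_k)^+,\qquad I_k=(W_{k-1}+X_{\tau(k)}-d_k)^-,\qquad k=1,\dots,n. \tag{1}$$

The cost is $\omega\sum_k\mathbb E I_k+(1-\omega)\sum_k\mathbb E W_k$. We divide it by $\omega$ and work with

$$J=\sum_{k=1}^n\mathbb E I_k+\eta\sum_{k=1}^n w_k,\qquad w_k=\mathbb E W_k,\quad \eta=\frac{1-\omega}{\omega}.$$

The patient in slot $n+1$ does not appear in (1). Our algorithms try every choice of this patient. In Sections 3 and 4 we therefore fix that choice, number the other patients $1,\dots,n$, and write OPT for the minimum of $J$. Any list of patients with slacks has a cost defined in the same way, and we call it a *solution* for those patients.

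We allow all real slacks. For nonnegative service times this does not change the problem: replacing the arrival times by their running maxima makes all slot lengths nonnegative, preserves the service start times, and increases no wait.

Each distribution is given as a finite list of rational values and probabilities, and $|\mathcal I|$ denotes the input length. The weight $\omega$ is a fixed rational, and constants in $O(\cdot)$ depend only on $\omega$. We take $\varepsilon$ to be sufficiently small, with $1/\varepsilon$ an integer. Other parameters are local to their section.

### 2.2. Preliminaries

Iterating (1) gives

$$W_k=\max_{0\le i\le k}\ \sum_{l=i+1}^k (X_{\tau(l)}-d_l). \tag{2}$$

Thus $W_k$ is convex and positively homogeneous in the $X_j$ and the slacks jointly. Starting a solution with a deterministic wait $y\ge0$ has the same effect as subtracting $y$ from its first slack.

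**Lemma 2.1.** *Let $\theta=\max\{1,2/\eta\}$. Every solution has the following properties.*

*(a) $\sum_k\mathbb E I_k=\sum_k d_k+w_n$, and hence $J=\sum_k d_k+w_n+\eta\sum_k w_k$.*

*(b) $\sum_k|d_k|\le\theta J$ and $\sum_j\mathbb E|X_j|\le2\theta J$.*

*(c) Any patient can be removed without increasing the cost.*

*Proof.* By (1), $X_{\tau(k)}-d_k=W_k-W_{k-1}-I_k$. Taking expectations and summing gives (a). The same identity gives $\sum_k\mathbb E|X_{\tau(k)}-d_k|\le\theta J$. For centered $X$ we have $|d|\le\mathbb E|X-d|$ and $\mathbb E|X|\le2\mathbb E|X-d|$, which proves (b).

For (c), first replace the patient's $X_j$ by $0$. By Jensen's inequality, no $w_k$ increases. If the patient is not first, remove it and add its slack to the preceding slack. This merges two steps in (2), so each new wait is at most the corresponding old one. If the patient is first, remove it and subtract $d_1^-$ from the next slack. The later waits are unchanged, and the total slack does not increase. In both cases (a) gives the claim. ∎

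By (b) and continuity, the minimum cost is attained.

## 3. An efficient approximation scheme for light-tailed service times

We consider classes of instances that satisfy the following condition, with the same constants throughout the class.

**Assumption 3.1 (light tails).** *There are constants $\kappa_p$ such that $\|X_j\|_p\le\kappa_p\sigma_j$ for all patients $j$ and all integers $p\ge2$.*

**Theorem 3.2.** *Under Assumption 3.1, a sequence and schedule of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in time $f\cdot|\mathcal I|^{c}$. Here $c$ is an absolute constant, and $f$ depends only on $\varepsilon$, $\omega$ and the $\kappa_p$.*

Patients with $\sigma_j=0$ can go first, with zero slack, at no cost. By Lemma 2.1(c) we may assume there are none. Put $S=\sum_j\sigma_j$. Hölder's inequality gives $\mathbb E|X_j|\ge\sigma_j/\kappa_4^2$, so $S\le2\theta\kappa_4^2\,\mathrm{OPT}$. It therefore suffices to find a solution of cost

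$$\mathrm{OPT}+O(\varepsilon)(\mathrm{OPT}+S). \tag{3}$$

A *block* $\beta$ is a solution for a subset of the patients, run on its own from wait zero. It has $|\beta|$ patients, a cost $J(\beta)$, and a final wait $Y$. We first bound the cost of joining blocks, and then show that an optimal solution can be cut into small blocks that are cheap to join.

### 3.1. Joining blocks

**Lemma 3.3.** *Let $\beta_1,\dots,\beta_m$ be disjoint blocks with final waits $Y_1,\dots,Y_m$. Let $0<v_1\le\dots\le v_m$, and let $y_b\in[\mathbb EY_b,\mathbb EY_b+v_b]$ for $b<m$. Join the blocks in this order and add $v_b$ to every slack of $\beta_b$. For $b<m$, also add $y_b$ to the last slack of $\beta_b$. The resulting cost is at most*

$$\sum_{b\le m}\bigl(J(\beta_b)+2|\beta_b|v_b\bigr)+(1+\eta)\sum_{b<m}\frac{\mathbb EY_b^2}{2v_b}.$$

*Proof.* For a position $k$ in $\beta_b$, write $v(k)=v_b$. Put $\xi_k=Y_b-\mathbb EY_b$ if $k$ is the last position of $\beta_b$ and $b<m$, and $\xi_k=0$ otherwise. Define $Q_0=0$ and $Q_k=(Q_{k-1}+\xi_k-v(k))^+$.

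By induction on $k$, the wait in the joined solution is at most the wait in the separate block plus $Q_k$. At the last position of a block $b<m$, it is at most $Q_k$ alone. By Lemma 2.1(a), the total expected idle time exceeds that of the separate blocks by at most $\sum_b2|\beta_b|v_b+\mathbb EQ_{\rm end}$, where $Q_{\rm end}$ is the last of the $Q_k$.

It remains to bound $\sum_k\mathbb EQ_k$. We have $Q_k^2+2v(k)Q_k\le(Q_{k-1}+\xi_k)^2$, and $\xi_k$ is centered and independent of $Q_{k-1}$. Hence

$$\frac{\mathbb EQ_k^2}{v(k)}+2\,\mathbb EQ_k\le\frac{\mathbb EQ_{k-1}^2}{v(k)}+\frac{\mathbb E\xi_k^2}{v(k)}.$$

Since $v(k)$ is nondecreasing, summation gives $\sum_k\mathbb EQ_k\le\sum_{b<m}\mathbb EY_b^2/(2v_b)$. ∎

### 3.2. Cutting an optimal solution into blocks

Put $K=\varepsilon^{-2}$ and $p=4K+3$. By the Marcinkiewicz–Zygmund and Doob inequalities [4], there is a constant $C_p\ge1$ such that independent centered variables $\xi_i$ satisfy

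$$\Bigl\|\max_k|\xi_1+\dots+\xi_k|\Bigr\|_p\le C_p\Bigl(\sum_i\|\xi_i\|_p^2\Bigr)^{1/2}. \tag{4}$$

Let $R$ be the smallest power of two with $R\ge\varepsilon^{-2}(C_p\kappa_p)^p$, and put

$$\Gamma=R^4,\qquad\Lambda=\Gamma^K,\qquad L=\Gamma\Lambda.$$

Let $\sigma^*$ be the smallest power of two that is at least $\max_j\sigma_j$. For $i\ge0$, *zone* $i$ consists of the patients with $\sigma_j\in(\sigma^*\Gamma^{-i-1},\sigma^*\Gamma^{-i}]$. Choose $r\in\{1,\dots,K\}$ such that the standard deviations in zones $r,r+K,r+2K,\dots$ sum to at most $S/K$. The patients in these zones are *set aside*.

The remaining runs of consecutive zones are *bands*. A band corresponds to an interval $(a,A]$ with $A\le\Lambda a$. Patients in lower bands have $\sigma_j\le a/\Gamma$, and patients in higher bands have $\sigma_j\ge\Gamma A$. The top band contains a patient of maximum variance.

A *plan* divides each band into blocks of at most $L$ patients, and may designate one block of the top band as *final*. A nonfinal block in the band $(a,A]$ has *penalty* $(1+\eta)\mathbb EY^2/(2\varepsilon a)$. The *value* of a block is its cost plus its penalty, if any. The value of a plan is the sum over its blocks.

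**Proposition 3.4.** *Some plan has value at most $\mathrm{OPT}+O(\varepsilon)(\mathrm{OPT}+S)$.*

The difficulty is that an optimal sequence may interleave patients from very different bands. We cut it at random. If few small patients follow a large one, they are cheap to remove. If many follow, the optimal solution pays for their waits, and this pays for the cut.

*Proof.* Take an optimal solution for the patients that were not set aside, with slacks $d_k$ and expected waits $w_k$. By Lemma 2.1(c), its cost is at most OPT.

*Step 1: spans.* Scan this solution from the front, dividing it into consecutive *spans*. The first patient of a span determines its band $(a,A]$. Patients of the span in that band are *members*, and those in lower bands are *skipped*. Let $s\ge a$ be the sum of the standard deviations of the members seen so far in the span. After each patient, apply the following rules.

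(i) If the patient is skipped, end the span with probability $a/(R^2s)$, using a fresh coin.

(ii) If the span has not just ended, end it if it has $L$ members, or the next patient is in a higher band, or there is no next patient.

Number the spans $1,\dots,m$. Let $k_b$ be the last position of span $b$, and $s_b$ its final value of $s$. Then $\sum_bs_b\le S$. We reserve $\mathbb E$ for the service times, and say "on average" for the coins.

A skipped patient has standard deviation at most $a/R^4$. This equals $s/R^2$ times the conditional probability that rule (i) ends the span at that patient. Hence the standard deviations of all skipped patients sum to at most $S/R^2$ on average.

*Step 2: blocks.* Fix the coins. Remove the skipped patients from each span, adding their slacks to that of the preceding member. Put $y_0=0$. Recursively, let $Z_b$ be the final wait of the resulting list when it is started with the deterministic wait $y_{b-1}$, and put $y_b=\mathbb EZ_b$.

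The expected wait after a member in this list is at most $w_k$, where $k$ is the last position whose slack was merged into that member's. In particular, $y_b\le w_{k_b}$. This follows by induction on $b$. The original waits in span $b$ are convex nondecreasing functions of the incoming wait, which is independent of the span's service times. By Jensen's inequality we may replace the incoming wait by $y_{b-1}$, and we then remove the skipped patients as in Lemma 2.1(c).

Let $\tilde\sigma_b^2$ be the sum of the variances of the members of span $b$. Then $\tilde\sigma_b\le s_b$ and $\tilde\sigma_b^2\le s_bA$. Put $r_b=0$ if the span ended by rule (i), and $r_b=R\tilde\sigma_b$ otherwise.

Form the block $\beta_b$ from the list of members by subtracting $y_{b-1}$ from its first slack and adding $y_b+r_b$ to its last slack. Its final wait is

$$Y_b=(Z_b-y_b-r_b)^+.$$

There is one exception: if span $m$ belongs to the top band, we add nothing to its last slack and declare the block final.

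The terms $y_b$ telescope, and $y_m\le w_{k_m}$. Lemma 2.1(a) therefore gives

$$\sum_bJ(\beta_b)\le\mathrm{OPT}+\sum_{b\text{ nonfinal}}(r_b+\mathbb EY_b).$$

We have $\mathbb EY_b\le\varepsilon a+\mathbb EY_b^2/(\varepsilon a)$, where $a\le s_b$ is the lower end of the band of span $b$. So the total value of these blocks is at most

$$\mathrm{OPT}+\varepsilon S+\sum_{b\text{ nonfinal}}\Bigl(r_b+O(1)\frac{\mathbb EY_b^2}{\varepsilon a}\Bigr). \tag{5}$$

*Step 3: a tail bound.* Let $H_b$ be the largest absolute value of a suffix sum of the members' $X_j$. By (2), setting all these $X_j$ to zero changes $Z_b$ by at most $H_b$. By Jensen's inequality, the resulting number is at most $y_b$. Thus $Z_b-y_b\le H_b$. From (4) and $\tilde\sigma_b^2\le s_baR^{4K}$ we obtain

$$\mathbb E\bigl[H_b^2;\,H_b>R\tilde\sigma_b\bigr]\le(C_p\kappa_p)^p\,\tilde\sigma_b^2R^{2-p}\le\varepsilon^2s_ba. \tag{6}$$

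*Step 4: the cost of the cuts.* Suppose that a nonfinal span $b$ ended by rule (ii). Then (6) gives $\mathbb EY_b^2\le\varepsilon^2s_ba$, and $r_b\le R\sqrt{s_bA}$.

If the span has $L$ members, then $s_b\ge La\ge R^4A$, so $r_b\le s_b/R$. Otherwise, let $\sigma'$ be the standard deviation of the next patient, or $\max_j\sigma_j$ if there is no next patient. Then $\sigma'\ge R^4A$, so $r_b\le(s_b+\sigma')/R$. Each patient supplies $\sigma'$ at most twice. These spans therefore contribute $O(\varepsilon S)$ to (5).

Suppose instead that span $b$ ended by rule (i). Then $Y_b\le\min\{Z_b,H_b\}$, so (6) gives

$$\mathbb EY_b^2\le Rs_bw_{k_b}+\varepsilon^2s_ba.$$

The second terms contribute $O(\varepsilon S)$ to (5). For the first terms, recall that a span ends by rule (i) at a given position with conditional probability at most $a/(R^2s)$. Their average contribution is therefore at most

$$O(1)\sum_k\frac{w_k}{\varepsilon R}=O(\varepsilon)\,\mathrm{OPT}.$$

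Finally, make each skipped patient $j$ a one-patient block in its own band, with slack $R\sigma_j$. By (6) applied to this patient alone, the block has value $O(R\sigma_j)$. By Step 1, these blocks add $O(S/R)=O(\varepsilon S)$ on average. The claimed bound thus holds on average, and hence for some outcome of the coins. ∎

### 3.3. The algorithm

*Proof of Theorem 3.2.* We find a nearly optimal plan separately in each nonempty band. Rescale so that $a=1$. In this proof, "bounded" means bounded in terms of $\varepsilon$, $\omega$ and the $\kappa_p$.

A block of an optimal plan has value at most what it would have with zero slacks, which is bounded. By Lemma 2.1(b), its slacks lie in a bounded interval.

The fourth moments in the band are also bounded. So for each $\delta>0$ there is a finite list of distributions, independent of the instance, such that each $X_j$ is within $L^2$-distance $\delta$ of a variable with a listed distribution. To obtain it, truncate $X_j$ and round its values and probabilities to grids. We call the listed distribution the *type* of patient $j$.

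A *configuration* is a list of at most $L$ types, with slacks that are multiples of $\delta$ in the bounded interval, marked as final or nonfinal. Its value is defined as for blocks. Passing between a block and its configuration changes each wait and idle time by at most $2L\delta$ in $L^2$. We can therefore fix $\delta$, independently of the instance, so that the value changes by at most $\varepsilon$ and $\mathbb EY$ by at most $\varepsilon/2$.

The number of configurations is bounded. Take one nonnegative integer variable for each, and minimize the total value under two constraints:

- each type is used exactly as often as it occurs in the band;
- at most one final configuration is used in the top band, and none elsewhere.

This integer program has bounded dimension, so Lenstra's algorithm [11] solves it within the stated time. In the original units, rounding loses at most $2\varepsilon a$ per patient. We obtain a plan whose value is within $2\varepsilon S$ of the best plan.

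We now join the blocks using Lemma 3.3. A block in the band $(a,A]$ gets $v=\varepsilon a$. Its configuration gives $\mathbb EY$ to within $v/2$, and hence an admissible $y$.

Each set-aside patient $j$ becomes a one-patient block with zero slack. Its $v$ is $\varepsilon$ times the largest power of two not exceeding $\sigma_j$, and its $y$ is $\mathbb EX_j^+$. It contributes $O(\sigma_j/\varepsilon)$ to the bound of Lemma 3.3, so all these patients contribute $O(S/(K\varepsilon))=O(\varepsilon S)$.

Sort the blocks by $v$. No block has a larger $v$ than those of the top band, so the final block can go last. Since $\sum_b|\beta_b|v_b\le\varepsilon S$, Lemma 3.3 and Proposition 3.4 give (3). ∎

**Remark 3.5.** In the returned sequence, $\sigma_i\le\Lambda\sigma_j$ whenever patient $i$ precedes patient $j$ and $j$ is not in slot $n+1$. Thus SVF is correct on a coarse scale: to come within $1+\varepsilon$ of optimal, one need only depart from it among patients of comparable variance.

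**Remark 3.6.** Sections 3.1 and 3.2 do not use finite support. The algorithm also applies to continuous distributions whose means, variances and discretizations can be computed.

## 4. An approximation scheme under the dilation ordering

Service time $B_i$ is smaller than $B_j$ in the *dilation order* if $\mathbb E\phi(X_i)\le\mathbb E\phi(X_j)$ for all convex $\phi$. Let $\chi$ be the least number of chains of this order that cover all patients. The dilation ordering assumption of [8] says that $\chi=1$. It holds for every location-scale family.

**Theorem 4.1.** *For every instance, a sequence and schedule of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in time*

$$\exp\bigl(O(\chi\,\varepsilon^{-2}\log^7(n/\varepsilon))\bigr)\cdot|\mathcal I|^{O(1)}.$$

With heavy tails, one overrun can delay many patients, so the short blocks of Section 3 no longer suffice. We instead build segments of lengths $1,2,4,\dots$, keeping one segment for each approximate description of its behavior. There are only $O(\log n)$ rounds in which errors can accumulate. Throughout, $N=n/\varepsilon$ and $P=N^{12}$.

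### 4.1. Reducing the number of distributions

**Proposition 4.2.** *Unless all service times are deterministic, one can construct in time polynomial in $|\mathcal I|$ and $1/\varepsilon$ a rounded instance with the following properties.*

*(a) Its variables are centered, integer-valued, and at most $P$ in absolute value.*

*(b) They have $O(\chi\varepsilon^{-2}\log^2N)$ distinct distributions, called types.*

*(c) Its optimal cost lies between $N^3$ and $N^6$.*

*(d) Rescaling the slacks of a $(1+O(\varepsilon))$-approximate solution for it gives a $(1+O(\varepsilon))$-approximate solution for the original instance.*

The proof is in Appendix A. For the rest of this section we work with the rounded instance. We add patients with $X_j=0$ until their number, still written $n$, is a power of two and at least 2. By Lemma 2.1(c), this does not change the optimum. The parameter $N$ stays as it is, and $n\le 2N$.

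### 4.2. Exchanging segments

A *segment* $s$ is a list of at most $n$ types, with integer slacks in $[-P,P]$. Let $I(s)$ and $M(s)$ be its total idle time and final wait when it is started with wait zero. Both are integers between $0$ and $P_1=2nP$. By (2), if the segment is started with wait $w$, its final wait is

$$(w-I(s))^++M(s).$$

Let $c_s(w)$ be the expected sum of the waits after its patients in that case. For a segment of length $\ell$, the function $c_s$ is nondecreasing and $\ell$-Lipschitz.

Put $\delta=\varepsilon/\lceil\log_2N\rceil^2$, so that $\delta\ge N^{-2}$. Divide the nonnegative integers into $\{0\}$ and the intervals $[(1+\delta)^i,(1+\delta)^{i+1})$, $i\ge0$. A *cell* is a product of two such sets. The *signature* of $s$ consists of:

- its number of patients of each type, and its total slack;
- the function $w\mapsto\lceil\log_{1+\delta}(1+c_s(w))\rceil$ on $\{0,\dots,P_1\}$;
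- for each cell, the probability that it contains $(I(s),M(s))$, rounded down to a multiple of $N^{-30}$.

Segments with equal signatures are not directly interchangeable. A slightly larger overrun may exceed a buffer and then delay many patients. The next lemma shows that a little extra slack repairs this.

**Lemma 4.3.** *Suppose that a solution of cost $J$ consists of segments $s_1,\dots,s_m$ of equal length $\ell$. Replace each $s_b$ by a segment $s_b'$ with the same signature. One can add nonnegative integers to the last slacks of the new segments so that the new cost is at most $(1+O(\delta\log N))J$.*

*Proof.* Write $I_b=I(s_b)$ and $M_b=M(s_b)$, and use primes for the new segments. The expected waits $w_k$ refer to the given solution.

*Step 1: a lower bound on its waits.* For $b<m$, let $k_b$ be a position in segment $b+1$ that minimizes $w_k$. Let $k_m=n$, and put $u_b=w_{k_b}$. Then

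$$\ell\sum_{b<m}u_b+u_m\le2J/\eta. \tag{7}$$

Let $D_b$ be the sum of the positive slacks in $s_b$, with $D_{m+1}=0$. Define

$$g_b=D_{b+1}+\mathbb EM_b+2u_b,\qquad G_{a,b}=\sum_{i=a}^bg_i.$$

Each $\mathbb EM_b$ is at most the expected wait at the end of segment $b$. By Lemma 2.1(b) and (7), $\sum_bg_b=O(J)$. We claim that, for every $b$,

$$\sum_{a\le b}\mathbb E(M_a-G_{a,b})^+\le2u_b. \tag{8}$$

Let $E_a$ be the event that $a$ is the first index with $M_a>G_{a,b}$. The wait $W_{k_b}$ is at least $M_a$ plus the sum of the increments $X_{\tau(k)}-d_k$ after segment $a$, up to position $k_b$. These increments are independent of $E_a$ and $M_a$. Their slacks sum to at most $G_{a,b}-2u_b$. Since $W_{k_b}\ge0$,

$$u_b\ge\sum_{a\le b}\mathbb E\bigl[M_a-G_{a,b}+2u_b;\,E_a\bigr].$$

It follows that $\sum_{a\le b}\mathbb P(E_a)\le1/2$; if $u_b=0$, each $E_a$ has probability zero. Independence of the $M_a$ now gives $\mathbb E[M_a-G_{a,b};E_a]\ge\frac12\mathbb E(M_a-G_{a,b})^+$, which proves (8).

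*Step 2: an auxiliary queue.* Put $\lambda=2+\ln(2nP_1)=O(\log N)$ and $v_b=2\lambda g_b$. Define $Q_0=0$ and $Q_b=(Q_{b-1}+2M_b-v_b)^+$, so that

$$Q_b=\Bigl(\max_{a\le b}\sum_{i=a}^b(2M_i-v_i)\Bigr)^+.$$

Fix $a\le b$. The variables $\min\{M_i,G_{i,b}\}$, $a\le i\le b$, are independent. They lie in $[0,G_{a,b}]$, and their means sum to at most $G_{a,b}$. Using $e^x\le1+2x$ on $[0,1]$ and Markov's inequality, their sum exceeds $\lambda G_{a,b}$ with probability at most $e^{2-\lambda}$.

Thus, outside an event of probability at most $ne^{2-\lambda}$, we have $Q_b\le2\sum_{i\le b}(M_i-G_{i,b})^+$. Since $Q_b\le2P_1$ always, (8) yields

$$\mathbb EQ_b\le4u_b+1. \tag{9}$$

*Step 3: the comparison.* Add $\lceil\delta v_b\rceil$ to the last slack of $s_b'$. Couple $(I_b,M_b)$ with $(I_b',M_b')$, independently over $b$, so that they lie in the same cell with maximal probability. Only $O(N^5)$ cells are relevant. The probability that some pair lies in different cells is therefore $O(N^{-24})$, and this event contributes $O(1)$ to the cost bound below.

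Outside this event, $I_b'\ge(1-\delta)I_b$ and $M_b'\le(1+\delta)M_b$ for all $b$. Let $U_b$ and $U_b'$ be the waits after segment $b$ in the old and new solutions. We show by induction that

$$U_b'\le(1-\delta)U_b+\delta Q_b. \tag{10}$$

Both sides are zero for $b=0$. For the inductive step,

$$\begin{aligned}
U_b'&\le\bigl((U_{b-1}'-I_b')^++M_b'-\delta v_b\bigr)^+\\
&\le\bigl((1-\delta)[(U_{b-1}-I_b)^++M_b]+\delta[Q_{b-1}+2M_b-v_b]\bigr)^+\\
&\le(1-\delta)U_b+\delta Q_b.
\end{aligned}$$

The expected waiting in new segment $b$ is at most $\mathbb E\,c_{s_b'}(U_{b-1}')$. Equality of signatures and (10) give

$$c_{s_b'}(U_{b-1}')\le(1+\delta)\bigl(c_{s_b}(U_{b-1})+\ell\delta Q_{b-1}\bigr)+\delta.$$

Moreover, $\sum_b\mathbb E\,c_{s_b}(U_{b-1})=\sum_kw_k$, and the exchange preserves the total slack. By Lemma 2.1(a), the cost increases by at most

$$\delta\sum_bv_b+O(\delta)\Bigl(J+\ell\sum_{b<m}\mathbb EQ_b+\mathbb EQ_m\Bigr)+O(n).$$

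By (7) and (9), this is $O(\delta\lambda J)+O(n)$. Finally, $n=O(\delta J)$ because $J\ge N^3$. ∎

### 4.3. The algorithm

*Proof of Theorem 4.1.* Write $n=2^r$, and let $\mathcal R_0$ be the set of all segments of length one. For $i=1,\dots,r$, form the *candidates* of level $i$ as follows. Take two members of $\mathcal R_{i-1}$, increase the last slack of each by any nonnegative integer that keeps it at most $P$, and concatenate them. For $i<r$, let $\mathcal R_i$ contain one candidate for each signature that occurs. Return the cheapest candidate of level $r$ that has the right number of patients of each type.

We claim that for each $i<r$, some solution of cost at most

$$(1+\varepsilon)\bigl(1+O(\delta\log N)\bigr)^i\,\mathrm{OPT}$$

is a concatenation of members of $\mathcal R_i$ with increased last slacks. Since $r\delta\log N=O(\varepsilon)$, this cost is $(1+O(\varepsilon))\mathrm{OPT}$. By Lemma 2.1(b) and Proposition 4.2(c), all slacks of such a solution lie in $[-P,P]$.

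For $i=0$, round the slacks of an optimal solution up to integers. This costs at most $n\le\varepsilon\,\mathrm{OPT}$. For the inductive step, pair consecutive segments. Each pair is a candidate of the next level. Replace it by the retained segment with the same signature, and apply Lemma 4.3. This proves the claim. For $i=r-1$, the solution in the claim is itself a candidate of level $r$, so the returned solution is $(1+O(\varepsilon))$-approximate.

It remains to count signatures. With $t$ types, there are $N^{O(t)}$ choices for the counts and the total slack. The recorded function is nondecreasing, takes $O(\delta^{-1}\log N)$ values, and is determined by the first point at which it reaches each value. There are $O(\delta^{-2}\log^2N)$ cell probabilities, each with $N^{O(1)}$ possible values. The number of signatures is thus

$$\exp\bigl(O(t\log N+\delta^{-2}\log^3N)\bigr)=\exp\bigl(O(\chi\varepsilon^{-2}\log^7N)\bigr).$$

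Each signature and cost can be computed exactly in time polynomial in $N$ and $|\mathcal I|$, by tracking the joint distribution of the current wait and the accumulated idle time. Removing the added patients and applying Proposition 4.2(d) completes the proof. ∎

## 5. Hardness of exact optimization

**Theorem 5.1.** *For every fixed rational $\omega\in(0,1)$, the combined sequencing and scheduling problem is strongly NP-hard, and has no fully polynomial-time approximation scheme unless P = NP. This holds even if the service times are nonnegative integers, all have the same mean and variance, and satisfy $|X_j|\le\kappa\sigma_j$ for a constant $\kappa$ depending only on $\omega$.*

We perturb a two-point distribution by rare overruns and underruns. The optimal slots are unaffected. The leading order-dependent term in the cost measures how well one patient's underrun absorbs another's overrun, and it can encode an arbitrary matrix.

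Fix a rational $q\in(\omega,1)$. Let $c(i,j)$, for $1\le i,j\le n+1$, be integers in $[-M,0]$, where $M\ge1$ is polynomially bounded in $n$. Put $m=4n+8$, and let $\nu$ be the uniform distribution on $\{0,\dots,m\}$.

Let $e_i$ be the function on the integers with values $-1,2,-1$ at $4i-1,4i,4i+1$, and $0$ elsewhere. Put $f_j=\sum_ic(i,j)e_i$ and $\gamma=1/(8M(m+1))$. With $\Delta f(u)=f(u-1)-2f(u)+f(u+1)$, define variables $A_j,V_j$ on $\{0,\dots,m\}$ by

$$\mathbb P(A_j=u)=\nu(u)+\gamma e_j(u),\qquad\mathbb P(V_j=u)=\nu(u)+\gamma\Delta f_j(u).$$

These are probability distributions with mean $m/2$, and their second moments do not depend on $j$.

Let $\phi_0(a)=\sum_u\nu(u)(a-u)^+$. Summation by parts gives $\mathbb E(a-V_j)^+=\phi_0(a)+\gamma f_j(a)$ for integer $a$. We also have $\langle e_i,\phi_0\rangle=-1/(m+1)$, $\langle\nu,f_j\rangle=0$ and $\langle e_i,f_j\rangle=6c(i,j)$. Hence, for independent $A_i$ and $V_j$,

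$$\mathbb E(A_i-V_j)^+=\text{const}+6\gamma^2c(i,j). \tag{11}$$

Let $\rho\le1/4$ be a small parameter. Patient $j$ has service time $2m+Z_j$, where:

- with probability $1-2\rho$ the patient is *regular*, and then $Z_j=0$ with probability $q$ and $Z_j=-2m$ otherwise;
- with probability $\rho$ the patient *overruns*, and $Z_j=A_j$;
- with probability $\rho$ the patient *underruns*, and $Z_j=-V_j$.

All patients have the same mean and variance. Also $|X_j|\le3m$ and $\sigma_j^2\ge2q(1-q)m^2$, as the theorem requires.

**Lemma 5.2.** *If $\rho n^2$ is below a constant depending on $\omega$ and $q$, then for every sequence it is optimal to give all slots length $2m$.*

*Proof.* Put $F=W_n+\eta\sum_kW_k$, so that $J=\sum_kd_k+\mathbb EF$. The cost is convex in the slot lengths. It suffices to show that its derivative at the proposed schedule is nonnegative in every direction $z$.

First condition on all patients being regular. The derivative $W_k'$ of $W_k$ equals $(W_{k-1}'-z_k)^+$ with probability $q$, and $0$ otherwise. Its conditional mean $w_k'\ge0$ therefore satisfies

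$$t_k:=z_k-w_{k-1}'+w_k'/q\ge0.$$

Since $1+\eta=1/\omega$, the conditional derivative of the cost is

$$\sum_kz_k+w_n'+\eta\sum_kw_k'=\sum_kt_k+\Bigl(\frac1\omega-\frac1q\Bigr)\sum_kw_k'.$$

As $\|z\|_1\le\sum_kt_k+(1+1/q)\sum_kw_k'$, this is at least a positive constant times $\|z\|_1$.

Some patient is irregular with probability at most $2n\rho$. On every sample path, the derivative is at least $-(2+\eta n)\|z\|_1$. The claim follows. ∎

Put $G=\eta/(1-q)$ and $G_l=\eta\sum_{i=0}^{n-l}q^i+q^{n-l}$. Since $q>\omega$, we have $G(1-q^{n-l+1})\le G_l\le G$. Define

$$\Phi(\tau)=\sum_{1\le k<l\le n}q^{l-k-1}\,\frac{G_l}{G}\,c(\tau(k),\tau(l)).$$

**Lemma 5.3.** *With slots of length $2m$, the cost of sequence $\tau$ is*

$$J_0+6\gamma^2\rho^2(1-2\rho)^{n-2}G\,\Phi(\tau)+O(n^6\rho^3),$$

*where $J_0$ is independent of $\tau$ and computable in polynomial time.*

*Proof.* The total slack does not depend on $\tau$. At least three patients are irregular with probability at most $(2n\rho)^3$, and $F=O(n^3)$ always. This gives the error term.

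Now condition on a pattern with at most two irregular positions, including whether each is an overrun or an underrun. No wait exceeds $2m$, so a regular patient preserves the wait with probability $q$ and clears it otherwise. A wait $x$ after position $l$, followed only by regular patients, contributes $G_lx$ to $\mathbb EF$.

Unless an overrun precedes an underrun, the conditional mean of $F$ is linear in the overruns. It then depends only on their common mean, and not on $\tau$.

The remaining patterns have an overrun at $k$ and an underrun at $l>k$. Each has probability $\rho^2(1-2\rho)^{n-2}$. The positions before $l$ again contribute an amount independent of $\tau$. The positions from $l$ onward contribute

$$q^{l-k-1}G_l\,\mathbb E(A_{\tau(k)}-V_{\tau(l)})^+.$$

Apply (11) and sum over the $O(n^2)$ patterns. ∎

*Proof of Theorem 5.1.* We reduce from the directed Hamiltonian path problem, on a loopless graph with $h$ vertices, where $h$ is large. Represent each vertex $u$ by a *chain* of patients $u_1,\dots,u_h$, and add $h$ neutral patients. Thus $n+1=h(h+1)$.

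Put $M=\lceil h^2/(1-q)\rceil$. Set $c(u_i,u_{i+1})=-M$ for each of the $E=h(h-1)$ chain links. Set $c(u_h,v_1)=-1$ for each arc $(u,v)$, and let all other entries be zero.

If there is a Hamiltonian path, list the chains along it and put the neutral patients last. Then

$$\Phi\le-(1-q^h)(ME+h-1).$$

Suppose there is no Hamiltonian path, and consider any sequence. If some link does not occupy consecutive positions $k,k+1\le n$ in its own direction, it contributes at least $-qM$. In that case

$$\Phi\ge-ME+(1-q)M-h^2\ge-ME.$$

Otherwise every chain is contiguous. At most $h-2$ pairs of successive chains correspond to arcs, and every other arc contributes at least $-q^h$. In both cases,

$$\Phi\ge-ME-(h-2)-h^2q^h.$$

For large $h$, the bounds for yes- and no-instances differ by at least $1/2$. Choose $1/\rho$ to be a sufficiently large polynomial in $n$. By Lemmas 5.2 and 5.3, the optimal costs of yes- and no-instances then lie on opposite sides of a computable gap of width $n^{-O(1)}$.

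All service times, all denominators of probabilities, and the optimal cost are polynomially bounded. This proves strong NP-hardness. It also shows that a factor $1+n^{-O(1)}$ would decide the Hamiltonian path instance. ∎

## 6. Discussion and directions for further research

For light-tailed service times, the combined problem is strongly NP-hard but has an efficient approximation scheme. The function $f$ in Theorem 3.2 is far too large for practical use. The structure of the solution may still be useful: it sorts patients coarsely by variance, optimizes short blocks, and separates the blocks by small buffers.

Several questions remain open. Theorem 4.1 takes quasi-polynomial time, and we have not obtained a polynomial-time constant factor for all dilation-ordered instances. Our approximation factors do not depend on $\omega$, but our running times do. It would also be interesting to replace Assumption 3.1 by a bound on a single moment. Finally, neither scheme is efficient for arbitrary heavy-tailed, mutually incomparable distributions, and we do not know whether that case admits a constant factor.

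## Appendix A. Proof corresponding to Section 4.1

We prove Proposition 4.2. Normalize so that $\sum_j\mathbb E|X_j|=1$. Lemma 2.1(b) and the solution with zero slacks give

$$1/(2\theta)\le\mathrm{OPT}\le1+\eta n.$$

Put $\zeta=N^{-4}$, $T_0=N^4$ and $T=N^8$. For centered $X$, define $\psi_X(y)=\mathbb E(X-y)^+-y^-$. This equals $\mathbb E(X-y)^+$ for $y\ge0$ and $\mathbb E(y-X)^+$ for $y\le0$. It is 1-Lipschitz, at most $\mathbb E|X|/2$, and nonincreasing as $y$ moves away from zero. Also, $\psi_{cX}(y)=c\,\psi_X(y/c)$ for $c>0$.

**Lemma A.1.** *Consider two instances $(X_j)$ and $(X_j')$ of centered variables with absolute means $O(1)$. Suppose that $\psi_{X_j}\le\psi_{X_j'}+O(\zeta)$ on $[-T_0,T_0]$ for all $j$. Then any solution with $\sum_k|d_k|=O(n)$ costs at most $O(\varepsilon)$ more in the first instance than in the second.*

*Proof.* Replace the variables one at a time. By (2), a wait that depends on $X_j$ has the form $\alpha+(X_j-Y)^+$. Here $\alpha$ and $Y$ depend only on the other variables, and $\mathbb E|Y|=O(n)$. Replacing $X_j'$ by $X_j$ increases its expectation by

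$$\mathbb E\bigl[\psi_{X_j}(Y)-\psi_{X_j'}(Y)\bigr]\le O(\zeta)+O(1)\,\mathbb P(|Y|>T_0)=O(\zeta+n/T_0).$$

By Lemma 2.1(a), the total increase in cost is $O(n^2)(\zeta+n/T_0)=O(\varepsilon)$. ∎

*Profiles.* Let $\mathcal Y$ consist of $0$ and the points $\pm\zeta(1+\varepsilon)^i$, $i\ge0$, that lie in $[-T_0,T_0]$. The *profile* of patient $j$ is the vector

$$\Bigl(\bigl\lceil\log_{1+\varepsilon}\max\{\psi_{X_j}(y),\zeta\}\bigr\rceil\Bigr)_{y\in\mathcal Y}.$$

It has $O(\varepsilon^{-1}\log N)$ coordinates, each with $O(\varepsilon^{-1}\log N)$ possible values. Along a chain in the dilation order, every coordinate is nondecreasing. Hence only $O(\chi\varepsilon^{-2}\log^2N)$ profiles occur.

Suppose that $i$ and $j$ have the same profile, and let $|y|\le T_0$. Let $y'$ be the point of $\mathcal Y$ between $0$ and $y$ that is closest to $y$. Either $|y'|\ge|y|/(1+\varepsilon)$, or $y'=0$ and $|y|<\zeta$. In both cases,

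$$\psi_{X_i}(y)\le\psi_{X_i}(y')\le(1+\varepsilon)\max\{\psi_{X_j}(y'),\zeta\}\le\psi_{(1+\varepsilon)X_j}(y)+2\zeta. \tag{12}$$

*Representatives.* For each profile, choose one patient's variable $X$, and put $\mu_\pm=\mathbb E[X^\pm;|X|>T]$. To the distribution of $X\mathbf 1_{\{|X|\le T\}}$, add mass $\mu_+/T$ at $T$ and mass $\mu_-/T$ at $-T$, and normalize. The resulting distribution is centered.

For $0\le y\le T_0$, the modification before normalization changes $\mathbb E(X-y)^+$ by

$$y\,\mathbb P(X>T)-y\mu_+/T,$$

which is at most $\zeta$ in absolute value. Negative $y$ is symmetric, and normalization changes $\psi$ by at most $1/T$.

Now round randomly and without bias to an adjacent multiple of $\zeta$. We obtain a centered variable $\hat X$ with $|\hat X|\le T$ and $|\psi_{\hat X}-\psi_X|\le3\zeta$ on $[-T_0,T_0]$. Give every patient with this profile an independent copy of $\hat X$.

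*Comparison.* By (12), every patient $j$ satisfies

$$\psi_{\hat X_j}\le\psi_{(1+\varepsilon)X_j}+O(\zeta),\qquad\psi_{X_j}\le\psi_{(1+\varepsilon)\hat X_j}+O(\zeta)\qquad\text{on }[-T_0,T_0].$$

Consider a solution of cost $J=O(n)$ for either instance. By Lemma 2.1(b), its slacks satisfy the condition of Lemma A.1. By that lemma and homogeneity, multiplying its slacks by $1+\varepsilon$ gives a solution of cost at most $(1+\varepsilon)J+O(\varepsilon)$ for the other instance.

Since $\mathrm{OPT}\ge1/(2\theta)$, the two optima agree within a factor $1+O(\varepsilon)$, and (d) follows. Measuring time in units of $\zeta$ makes the variables integers bounded by $T/\zeta=P$. It also puts the optimum between constant multiples of $N^4$ and $nN^4$. This proves (a) and (c), and the count of profiles gives (b). ∎

## References

1. A. Ahmadi-Javid, Z. Jalali, K. Klassen. Outpatient appointment systems in healthcare: A review of optimization studies. *European J. Oper. Res.* 258 (2017), 3–34.
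2. N. Alon, Y. Azar, G. Woeginger, T. Yadid. Approximation schemes for scheduling on parallel machines. *J. Scheduling* 1 (1998), 55–66.
3. M. Begen, M. Queyranne. Appointment scheduling with discrete random durations. *Math. Oper. Res.* 36 (2011), 240–257.
4. A. Gut. *Probability: A Graduate Course.* Springer, second edition, 2013.
5. N. Halman, D. Klabjan, M. Mostagir, J. Orlin, D. Simchi-Levi. A fully polynomial-time approximation scheme for single-item stochastic inventory control with discrete demand. *Math. Oper. Res.* 34 (2009), 674–685.
6. D. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32 (1985), 130–136.
7. M. Jafarnia-Jahromi, R. Jain. Non-indexability of the stochastic appointment scheduling problem. *Automatica* 118 (2020). arXiv:1708.06398.
8. M. de Kemp, M. Mandjes, N. Olver. Performance of the smallest-variance-first rule in appointment sequencing. *Oper. Res.* 69 (2021), 1909–1935. arXiv:1812.01467.
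9. J. Kingman. Some inequalities for the queue GI/G/1. *Biometrika* 49 (1962), 315–324.
10. Q. Kong, C.-Y. Lee, C.-P. Teo, Z. Zheng. Appointment sequencing: Why the smallest-variance-first rule may not be optimal. *European J. Oper. Res.* 255 (2016), 809–821.
11. H. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8 (1983), 538–548.
12. H.-Y. Mak, Y. Rong, J. Zhang. Appointment scheduling with limited distributional information. *Management Sci.* 61 (2015), 316–334.
13. C. Mancilla, R. Storer. A sample average approximation approach to stochastic appointment sequencing and scheduling. *IIE Trans.* 44 (2012), 655–670.
14. S. Mittal, A. Schulz, S. Stiller. Robust appointment scheduling. *Proc. APPROX/RANDOM* (2014), 356–370.
15. E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.* 12 (1984), 1213–1216.
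16. A. Schulz, R. Udwani. Robust appointment scheduling with heterogeneous costs. arXiv:2611.01478.
17. E. Weiss. Models for determining estimated start times and case orderings in hospital operating rooms. *IIE Trans.* 22 (1990), 143–150.
18. S. Zhou, Y. Ding, W. T. Huh, G. Wan. Constant job-allowance policies for appointment scheduling: Performance bounds and numerical analysis. *Production Oper. Management* 30 (2021).
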